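\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{proof}{{\sc Proof:}}{{\hspace*{\fill}$\square$\\}}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\h{\hbar}
\def\e{\epsilon}
\def\gr{\mathrm{gr}}
\def\id{\mathrm{id}}
\def\rra{\rightrightarrows}
\newcommand{\titpar}[1]{\subsubsection{#1}}
\newcommand{\stitpar}[1]{\medskip{\bf #1}}

\begin{document}

\title{Associative half-densities on symplectic groupoids\\
as quotients of the Liouville half-density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cabrera and Ledesma on the existence
and classification of associative half-densities on a symplectic groupoid.
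Their canonical half-density is a quotient of the Liouville half-density, and
composing with it amounts to taking one more quotient. The two sides of the
associativity equation then differ only by a reordering of basis vectors. As a
separate application, we reprove the equivalence between Kontsevich's
half-density and the canonical one, with a closed formula for the equivalence.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
This paper concerns the \emph{associative half-densities} introduced by Cabrera
and Ledesma \cite{CL} in connection with the quantization of Poisson manifolds.
We recall the setting and the earlier proof of their main theorem, and then
describe what is simplified here.

\stitpar{Symplectic groupoids and half-densities.}
The semiclassical limit of a star product on a Poisson manifold $M$ has a phase
and an amplitude. The phase describes the multiplication $m$ of a (local)
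symplectic groupoid $(G\rra M,\omega)$, see \cite{BW,CDF,C22}. The leading
amplitude describes a half-density $\sigma$ on the graph of $m$. If $\lambda_G$
is the Liouville half-density and $\circ$ is the composition of half-densities
along canonical relations (\cite{GS}), associativity of the product becomes
\begin{equation}\label{eq:assoc}
\sigma\circ(\sigma\times\lambda_G)=\sigma\circ(\lambda_G\times\sigma).
\end{equation}
The main theorem of \cite{CL} solves this equation. Its substance is that each
non-vanishing half-density $\mu$ on $M$ gives a solution
$\sigma^c=(\lambda_G\times\lambda_G)/\mu$.

\stitpar{The earlier proof.}
The only earlier proof we know is the one in \cite[\S 2.2]{CL}. It chooses
splittings of $TG$ along the source and the target, and uses left and right
translations to decompose the tangent spaces of composable pairs and triples.
Equation \eqref{eq:assoc} for a general $\sigma$ is rewritten, in two stages, as
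a criterion in adapted bases \cite[Prop.~2.7]{CL}. Finally, $\sigma^c$ is
expressed in those bases and the criterion is checked by comparing the left and
right decompositions at the middle arrow.

\stitpar{Quotients by the composability constraints.}
We keep $\sigma^c$ as a quotient throughout. The composition law divides by
$\lambda_G\times\lambda_G$, which is exactly the numerator of $\sigma^c$. Hence
composing with $\sigma^c$ is just dividing by $\mu$ along a constraint
(Lemma \ref{lem:quot}). Composable triples are cut out of $G^3$ by the two
constraints $s(g_1)=t(g_2)$ and $s(g_2)=t(g_3)$, and the two sides of
\eqref{eq:assoc} perform the two divisions in opposite orders. No splittings,
translations or adapted bases of composable arrows are needed.

\stitpar{Main results.}
Both statements below are due to \cite{CL}. Our contribution consists of the
proofs and of the explicit formula in the second one.

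\medskip
\noindent\emph{Main result:} (Theorem \ref{thm:main};
\cite[Thm.~2.11, Cor.~2.14]{CL}) On any symplectic groupoid and for any
$\mu\neq0$, the half-density $\sigma^c$ is associative. All solutions of
\eqref{eq:assoc} are multiples of $\sigma^c$ by solutions of the $2$-cocycle
equation, and $H^2(G,\C^*)$ classifies the non-vanishing ones.

\medskip
\noindent\emph{Application:} (Theorem \ref{thm:K}; \cite[Thm.~3.7]{CL}) The
half-density given by the $1$-loop factor of Kontsevich's star product is
equivalent to $\sigma^c$.
\medskip

In \cite{CL}, this equivalence is built order by order using the van Est
isomorphism and a coordinate formula for $\sigma^c$. Here it is read off from the
symmetry of both half-densities under inversion.

\stitpar{Related ideas.}
Dividing a volume by constraints is the classical Gelfand--Leray construction.
Our argument is a half-density version of the fact that delta functions of
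independent constraints commute, and is in the spirit of half-density convolution
on Lie groupoids (\cite{Co}). A heuristic additive analogue of the cancellation
is given in \cite[Rmk.~2.12]{CL}. The passage from existence to classification is
the same as in \cite{CL}. For groups, the identity in Lemma \ref{lem:inv} belongs
to the classical theory of multipliers of projective representations (see
\cite{Ma} for that theory).

\stitpar{Contents.}
\begin{itemize}
\item Section \ref{sec:half} proves the main theorem from the definitions, which
are recalled in \S\ref{subsec:def}. The proof occupies \S\ref{subsec:exist} and
quotes no outside result.
\item Section \ref{sec:app} contains the application and is not needed for the
main theorem. In \S\ref{subsec:K} we list the results it relies on, and in
\S\ref{subsec:inv} we construct the equivalence.
\end{itemize}

\section{Associative half-densities as quotients}\label{sec:half}
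Let $(G\rra M,\omega)$ be a symplectic groupoid with source $s$, target $t$ and
multiplication $m$. We write $G^{(k)}\subset G^k$ for the submanifold on which
$s(g_j)=t(g_{j+1})$ for all $j<k$.

\subsection{Quotients, composition and the associativity condition}
\label{subsec:def}
This subsection fixes notation. The definitions are those of
\cite[\S 7.1--7.2]{GS} and \cite[\S 2]{CL}.

\titpar{Half-densities and their quotients.}
A {\bf half-density} on a real vector space $V$ is a complex function $\rho$ on
the bases of $V$ with $\rho(\beta A)=|\det A|^{1/2}\rho(\beta)$ for every
invertible matrix $A$. Its value is unchanged if we reorder the vectors, change
their signs, or add to one of them a combination of the others. We write
$(\beta,\gamma)$ for the concatenation of two lists of vectors, and
$\beta\times0$ for the list of pairs $(b,0)$ with $b\in\beta$. The product of
half-densities on $V$ and $V'$ is defined by
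$(\rho\times\rho')(\beta\times0,0\times\beta')=\rho(\beta)\rho'(\beta')$.

Let $r:V\to E$ be a linear surjection and $\nu\neq0$ a half-density on $E$. The
{\bf quotient} of $\rho$ by $\nu$ along $r$ is the half-density on $\ker r$ given by
\begin{equation}\label{eq:quot}
(\rho/\nu)(\beta)=\frac{\rho(\beta,\gamma)}{\nu(r\gamma)},
\end{equation}
where $\gamma$ is \emph{any} list in $V$ such that $r\gamma$ is a basis of $E$.
Another choice has the form $\gamma A+\beta B$, and multiplies both numerator and
denominator by $|\det A|^{1/2}$. Evaluation on a product basis gives
\begin{equation}\label{eq:prod}
(\rho/\nu)\times\rho'=(\rho\times\rho')/\nu,\qquad
\rho'\times(\rho/\nu)=(\rho'\times\rho)/\nu,
\end{equation}
where, on the right-hand sides, $r$ is applied to the $V$-component. On manifolds
these operations are performed on each tangent space, and local frames show that
they preserve smoothness.

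\titpar{Composition along graphs.}
A symplectic manifold $(S,\omega)$ of dimension $2n$ carries the Liouville
half-density $\lambda_S=|\omega^n/n!|^{1/2}$, and
$\lambda_{S\times S'}=\lambda_S\times\lambda_{S'}$.

For $j=1,2$, consider a canonical relation which is the graph of a map
$\phi_j:D_j\to S_{j+1}$ defined on a submanifold $D_j\subset S_j$, and a
half-density $\sigma_j$ on $\gr(\phi_j)\simeq D_j$. The composite relation is the
graph of $\phi_2\phi_1$ over $D_0=\phi_1^{-1}(D_2)$. For $z\in D_0$, set
\[
\tau:T_zD_1\times T_{\phi_1(z)}D_2\to T_{\phi_1(z)}S_2,\qquad
\tau(v,v')=D\phi_1v-v'.
\]
Transversality means that $\tau$ is onto. In that case $v\mapsto(v,D\phi_1v)$
identifies $T_zD_0$ with $\ker\tau$, and the {\bf composition} is the quotient
along $\tau$,
\begin{equation}\label{eq:comp}
\sigma_2\circ\sigma_1=(\sigma_1\times\sigma_2)/\lambda_{S_2}.
\end{equation}

\titpar{Associative half-densities and equivalences.}
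For a half-density $\sigma$ on $\gr(m)\simeq G^{(2)}$, both sides of
\eqref{eq:assoc} are half-densities on $G^{(3)}$. They are given by
\eqref{eq:comp} with $\phi_2=m$, and with $\phi_1=m\times\id$ on the left and
$\phi_1=\id\times m$ on the right.

\begin{definition}\label{def:main}
The half-density $\sigma$ is \textbf{associative} if \eqref{eq:assoc} holds. It is
\textbf{equivalent} to $\sigma'$ if, for some smooth $\kappa:G\to\C^*$,
\[
\sigma'|_{(g_1,g_2)}=\frac{\kappa(g_1)\kappa(g_2)}{\kappa(g_1g_2)}\,
\sigma|_{(g_1,g_2)}.
\]
\end{definition}

The differentiable cohomology group $H^2(G,\C^*)$ consists of the smooth functions
$f:G^{(2)}\to\C^*$ satisfying
\begin{equation}\label{eq:cocycle}
f(g_1g_2,g_3)\,f(g_1,g_2)=f(g_1,g_2g_3)\,f(g_2,g_3)\quad\text{on }G^{(3)},
\end{equation}
modulo those of the form $\kappa(g_1)\kappa(g_2)/\kappa(g_1g_2)$.

The tangent space $T_{(g_1,g_2)}G^{(2)}$ is the kernel of the surjection
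\begin{equation}\label{eq:r}
r:T_{g_1}G\times T_{g_2}G\to T_{s(g_1)}M,\qquad r(v_1,v_2)=Ds\,v_1-Dt\,v_2.
\end{equation}

\begin{definition}\label{def:can}
The \textbf{canonical half-density} associated with a non-vanishing half-density
$\mu$ on $M$ is the quotient $\sigma^c=\lambda_{G\times G}/\mu$ along \eqref{eq:r}.
\end{definition}

\subsection{Existence and classification}\label{subsec:exist}
We prove one lemma of linear algebra and apply it to each side of \eqref{eq:assoc}.

\titpar{Composing with a quotient.}

\begin{lemma}\label{lem:quot}
In the setting of \eqref{eq:comp}, suppose that $T_{\phi_1(z)}D_2$ is the kernel
of a surjection $r:T_{\phi_1(z)}S_2\to E$ and that $\sigma_2=\lambda_{S_2}/\nu$
along $r$. Let $\gamma$ be a list in $T_zD_1$ such that $rD\phi_1\gamma$ is a basis
of $E$. Then $\tau$ is onto and, for every basis $\beta$ of $T_zD_0$,
\[
(\sigma_2\circ\sigma_1)(\beta)=\frac{\sigma_1(\beta,\gamma)}{\nu(rD\phi_1\gamma)}.
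\]
\end{lemma}

\begin{proof}
Let $\eta$ be a basis of $\ker r$. The map $\tau$ sends $(\gamma\times0,0\times\eta)$
to the basis $(D\phi_1\gamma,-\eta)$ of $T_{\phi_1(z)}S_2$. So $\tau$ is onto, and
we may use this list to compute the quotient \eqref{eq:comp}. The basis of
$\ker\tau$ corresponding to $\beta$ consists of the vectors $(b,D\phi_1b)$,
$b\in\beta$. Each $D\phi_1b$ lies in the span of $\eta$, so in the numerator we
may replace these vectors by $(b,0)$. Therefore
\[
(\sigma_2\circ\sigma_1)(\beta)
=\frac{\sigma_1(\beta,\gamma)\,\sigma_2(\eta)}{\lambda_{S_2}(\eta,D\phi_1\gamma)}.
\]
By \eqref{eq:quot},
$\sigma_2(\eta)=\lambda_{S_2}(\eta,D\phi_1\gamma)/\nu(rD\phi_1\gamma)$, and the
Liouville factors cancel.
\end{proof}

\titpar{The main result.}

\begin{theorem}\label{thm:main} (Existence and classification)
Let $(G\rra M,\omega)$ be a symplectic groupoid and $\mu$ any non-vanishing
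half-density on $M$.
\begin{enumerate}
\item[(i)] The canonical half-density $\sigma^c$ is non-vanishing and associative.
\item[(ii)] Every half-density on $G^{(2)}$ is $f\sigma^c$ for a unique smooth
$f:G^{(2)}\to\C$, and it is associative if and only if $f$ satisfies
\eqref{eq:cocycle}.
\item[(iii)] The map $[f]\mapsto[f\sigma^c]$ is a bijection from $H^2(G,\C^*)$ to
the set of equivalence classes of non-vanishing associative half-densities.
\end{enumerate}
In particular, as $M$ carries a positive half-density, a non-vanishing associative
half-density always exists.
\end{theorem}

\begin{proof}
(i) Formula \eqref{eq:quot} shows that $\sigma^c$ does not vanish. Fix
$(g_1,g_2,g_3)\in G^{(3)}$ and any basis $\beta$ of the tangent space of $G^{(3)}$
at this point. As $s$ and $t$ are submersions, there are lists $u$ in $T_{g_1}G$
and $w$ in $T_{g_3}G$ such that $Ds\,u$ is a basis of $T_{s(g_1)}M$ and $Dt\,w$ is
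a basis of $T_{t(g_3)}M$. Consider the lists of tangent vectors to $G^3$
\[
U=u\times0\times0,\qquad W=0\times0\times w.
\]

The list $W$ is tangent to $G^{(2)}\times G$, and
$rD(m\times\id)W=r(0\times w)=-Dt\,w$. By \eqref{eq:prod},
$\sigma^c\times\lambda_G=\lambda_{G^3}/\mu$ along $(v_1,v_2,v_3)\mapsto r(v_1,v_2)$,
a map which sends $U$ to $Ds\,u$. Lemma \ref{lem:quot} with $\gamma=W$, followed by
\eqref{eq:quot} with $\gamma=U$, gives
\begin{equation}\label{eq:left}
\big(\sigma^c\circ(\sigma^c\times\lambda_G)\big)(\beta)
=\frac{(\sigma^c\times\lambda_G)(\beta,W)}{\mu(Dt\,w)}
=\frac{\lambda_{G^3}(\beta,W,U)}{\mu(Dt\,w)\,\mu(Ds\,u)}.
\end{equation}

Likewise, $U$ is tangent to $G\times G^{(2)}$, and
$rD(\id\times m)U=r(u\times0)=Ds\,u$. Also
$\lambda_G\times\sigma^c=\lambda_{G^3}/\mu$ along $(v_1,v_2,v_3)\mapsto r(v_2,v_3)$,
which sends $W$ to $-Dt\,w$. Hence
\begin{equation}\label{eq:right}
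\big(\sigma^c\circ(\lambda_G\times\sigma^c)\big)(\beta)
=\frac{(\lambda_G\times\sigma^c)(\beta,U)}{\mu(Ds\,u)}
=\frac{\lambda_{G^3}(\beta,U,W)}{\mu(Ds\,u)\,\mu(Dt\,w)}.
\end{equation}
The bases $(\beta,W,U)$ and $(\beta,U,W)$ differ by a reordering, so
\eqref{eq:left} equals \eqref{eq:right}.

(ii) The first claim holds because $\sigma^c$ is a non-vanishing section of a line
bundle. The composition \eqref{eq:comp} is pointwise bilinear. Thus replacing
$\sigma^c$ by $f\sigma^c$ multiplies \eqref{eq:left} by $f(g_1g_2,g_3)f(g_1,g_2)$
and \eqref{eq:right} by $f(g_1,g_2g_3)f(g_2,g_3)$. As the common value of
\eqref{eq:left} and \eqref{eq:right} is non-zero, $f\sigma^c$ is associative
exactly when \eqref{eq:cocycle} holds.

(iii) By (ii), the non-vanishing associative half-densities correspond to the
$\C^*$-valued solutions of \eqref{eq:cocycle}. By Definition \ref{def:main},
$f\sigma^c$ and $f'\sigma^c$ are equivalent exactly when $[f]=[f']$ in $H^2(G,\C^*)$.
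\end{proof}

\begin{remark} (The triple product)
Formula \eqref{eq:left} identifies the triple product with the quotient
$\lambda_{G^3}/(\mu\times\mu)$ along $(r(v_1,v_2),r(v_2,v_3))$. The proof uses
neither units nor inverses, and the only property of $\lambda_G$ it needs is that it
does not vanish.
\end{remark}

The additive differentials on functions $k$ on $G$ and $h$ on $G^{(2)}$ are
\begin{align*}
\delta k(g_1,g_2)&=k(g_1)+k(g_2)-k(g_1g_2),\\
\delta h(g_1,g_2,g_3)&=h(g_2,g_3)-h(g_1g_2,g_3)+h(g_1,g_2g_3)-h(g_1,g_2).
\end{align*}

\begin{remark} (The additive version)
Let $G$ be source-connected, so that every component of $G^{(k)}$ contains a string
of units. If $e^h\sigma^c$ is associative, then $\delta h$ takes values in
$2\pi i\Z$ and vanishes on units, so $\delta h=0$. If $e^h=1$, then $h=\delta k$
with $k(g)=h(1_{s(g)},1_{s(g)})$, since both sides are locally constant and agree on
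units. Hence the additive group $H^2(G,\C)$ classifies the associative
half-densities $e^h\sigma^c$ modulo equivalences with $\kappa=e^k$, as in
\cite[Cor.~2.14]{CL}. For general $G$, this version should be read with an additive
cocycle $h$ as part of the data: the group $\Z/2\times\Z/2$ over a point has
$H^2(G,\C)=0$ but $H^2(G,\C^*)\neq0$.
\end{remark}

\section{Application: an explicit equivalence for Kontsevich's half-density}
\label{sec:app}
Now let $M=\R^n$ with any Poisson structure $\pi$, let $\mu=|dx|^{1/2}$, and let
$\e$ be a formal parameter. In \S\ref{subsec:K} we check that Kontsevich's
half-density is associative, and in \S\ref{subsec:inv} we compare it with $\sigma^c$.

\subsection{The star product and its half-density}\label{subsec:K}

\titpar{Results from the literature.}
We use the following four facts.
\begin{itemize}
\item[K1)] (\cite{Kont}, \cite[\S 7]{CDF}) Kontsevich's product $\star$ for $\e\pi$
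is associative and has the form
\begin{align*}
(f_1\star f_2)(x)&=P(-i\h\partial_{y_1},-i\h\partial_{y_2},x)\,
f_1(y_1)f_2(y_2)\big|_{y_1=y_2=x},\\
P(p_1,p_2,x)&=\exp\Big(\tfrac{i}{\h}\big(S(p_1,p_2,x)-x(p_1+p_2)\big)
+K_1(p_1,p_2,x)+O(\h)\Big).
\end{align*}
The exponent is a power series in $\e$ without constant term, whose coefficients
are polynomial in $p_1,p_2$. The coefficient of $\e^k$ in $K_1$ is the weighted sum
of the symbols of the connected $1$-loop graphs with $k$ aerial vertices.

\item[K2)] (\cite[Lemma 3]{BK}) Exchanging the two ground vertices of a graph with
$k$ aerial vertices multiplies its weight by $(-1)^k$.

\item[K3)] (\cite[Thm.~4.13]{C22}, see also \cite[Prop.~1]{CDF}) $S$ is the Taylor
series at $\e=0$ of a smooth family $S_\e$ for which
\[
\gr(m)=\big\{\big((\partial_{p_1}S_\e,p_1),(\partial_{p_2}S_\e,p_2),
(x,\partial_xS_\e)\big)\big\}
\]
defines a local symplectic groupoid on $T^*M$, for $\e p_1,\e p_2$ small. Its
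inversion is $(x,p)\mapsto(x,-p)$, and at $\e=0$ its multiplication is fibrewise
addition.

\item[K4)] (Formal stationary phase, \cite[Ch.~3]{Et}) Let $\Phi=\Phi_0+V$, where
$\Phi_0$ is a quadratic polynomial with invertible Hessian $Q$ and critical point
$z_0$. Let $V$ and $b$ be $O(\e)$, where $b$ may also be a power series in $\h$,
and let $\bar z=z_0+O(\e)$ be the critical point of $\Phi$. Then, as formal series,
\[
\log\Big(e^{\frac{i\h}{2}Q^{-1}(\partial,\partial)}e^{\frac{i}{\h}V+b}\Big)(z_0)
=\tfrac{i}{\h}\big(\Phi(\bar z)-\Phi_0(z_0)\big)+b(\bar z)
-\tfrac12\log\det\big(Q^{-1}\Phi''(\bar z)\big)+O(\h).
\]
This is the evaluation of the tree and $1$-loop terms of a Feynman expansion. At
each order it is a polynomial identity in $Q^{-1}$ and the Taylor coefficients of
$V$ and $b$, so the signature of $Q$ plays no role.
\end{itemize}

As in \cite{CL}, the formal family of groupoids $G_K$ is the Taylor expansion in
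$\e$ of the family in (K3). The proof of Theorem \ref{thm:main}(i),(ii) is
pointwise. It therefore applies to local groupoids and, after Taylor expansion, to
$G_K$. In the coordinates $(p_1,p_2,x)$ on $\gr(m)$, {\bf Kontsevich's
half-density} is
\[
\sigma^K=e^{K_1(p_1,p_2,x)}\,|dp_1\,dp_2\,dx|^{1/2}.
\]

\titpar{Associativity of $\sigma^K$.}
The next fact is also used in \cite[\S 3]{CL}. We include its verification.

\begin{lemma}\label{lem:Kassoc}
The half-density $\sigma^K$ is associative.
\end{lemma}

\begin{proof}
On $G_K^{(3)}$ we take as coordinates the momenta $p_j$ of the $g_j$ and the base
point $x$ of $g_1g_2g_3\in T^*M$. Put
\[
\Phi(y,q)=S(p_1,p_2,y)-qy+S(q,p_3,x),\qquad b_0(y,q)=K_1(p_1,p_2,y)+K_1(q,p_3,x).
\]
By (K3), the critical point $\bar z$ of $\Phi$ is the arrow $g_1g_2$. To compute
$\sigma^K\circ(\sigma^K\times\lambda_G)$, use coordinates $(p_1,p_2,y;x_3,p_3)$ on
$D_1$ and $(q,q_3,x)$ on $D_2$. Then $\tau$ is the differential of
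\[
\big(y-\partial_{p_1}S(q,q_3,x),\ \ \partial_xS(p_1,p_2,y)-q,\ \
x_3-\partial_{p_2}S(q,q_3,x),\ \ p_3-q_3\big).
\]
On the zero set of this map, its Jacobian determinant in $(y,q,x_3,q_3)$ is
$\pm\det\Phi''(\bar z)$. So \eqref{eq:comp} gives
\begin{equation}\label{eq:Ktriple}
\sigma^K\circ(\sigma^K\times\lambda_G)
=e^{b_0(\bar z)}\,|\det\Phi''(\bar z)|^{-1/2}\,|dp_1\,dp_2\,dp_3\,dx|^{1/2}.
\end{equation}
Next, let $e_p(x)=e^{ipx/\h}$. By (K1) and the Leibniz rule,
\begin{equation}\label{eq:startriple}
\frac{(e_{p_1}\star e_{p_2})\star e_{p_3}}{e_{p_1+p_2+p_3}}(x)
=e^{-i\h\,\partial_y\cdot\partial_q}\big(P(p_1,p_2,y)P(q,p_3,x)\big)
\Big|_{y=x,\ q=p_1+p_2},
\end{equation}
which is a finite sum at each order in $\e$. This is the expression in (K4) for
\[
\Phi_0=\Phi|_{\e=0}=x(p_1+p_2+p_3)-(y-x)(q-p_1-p_2),\qquad b=b_0+O(\h),
\]
and here $|\det Q|=1$. Hence the coefficient in \eqref{eq:Ktriple} is the
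exponential of the $\h^0$-term of the logarithm of \eqref{eq:startriple}.

The same computation with $\Phi=S(p_2,p_3,y)-qy+S(p_1,q,x)$ and
$b_0=K_1(p_2,p_3,y)+K_1(p_1,q,x)$ obtains $\sigma^K\circ(\lambda_G\times\sigma^K)$
by the same rule from $e_{p_1}\star(e_{p_2}\star e_{p_3})$. The two agree because
$\star$ is associative.
\end{proof}

\subsection{Inversion and the equivalence between $\sigma^K$ and $\sigma^c$}
\label{subsec:inv}
Let $\iota(g_1,g_2)=(g_2^{-1},g_1^{-1})$. The following identity gives an explicit
primitive for any $\iota$-invariant additive $2$-cocycle.

\begin{lemma}\label{lem:inv}
If $\delta h=0$ and $k(g)=h(g,g^{-1})+h(1_{t(g)},1_{t(g)})$, then
$h+\iota^*h=\delta k$.
\end{lemma}

\begin{proof}
Let $(a,b)$ be composable and $1=1_{s(a)}=1_{t(b)}$. At $(a,1,1)$, the cocycle
equation gives $h(a,1)=h(1,1)$. At $(a,b,b^{-1})$ and at $(ab,b^{-1},a^{-1})$,
using also $t(ab)=t(a)$, it then gives
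\[
h(a,b)+h(ab,b^{-1})=k(b),\qquad h(b^{-1},a^{-1})-h(ab,b^{-1})=k(a)-k(ab).
\]
The sum of these two equations is the claim.
\end{proof}

\begin{theorem}\label{thm:K}
On $G_K$, the series $h=\log(\sigma^K/\sigma^c)$ is well defined and
\[
\sigma^K=e^{\delta h'}\sigma^c,\qquad
h'(g)=\tfrac12\big(h(g,g^{-1})+h(1_{t(g)},1_{t(g)})\big),
\]
with $h'\in C^\infty(T^*M)[[\e]]$. Thus $\kappa=e^{h'}$ is an equivalence between
$\sigma^c$ and $\sigma^K$.
\end{theorem}

\begin{proof}
At $\e=0$, both $s$ and $t$ are the projection of $T^*M$, so
$\sigma^c=|dp_1\,dp_2\,dx|^{1/2}=\sigma^K$. Thus $\sigma^K/\sigma^c=1+O(\e)$ has a
unique logarithm $h=O(\e)$. By Lemma \ref{lem:Kassoc} and Theorem
\ref{thm:main}(ii), $\delta h=0$. Lemma \ref{lem:inv} uses only the groupoid axioms
and so holds on $G_K$. It remains to show that $\iota$ preserves both
half-densities, for then $2h=\delta k$.

The map $(g_1,g_2)\mapsto(g_2^{-1},g_1^{-1})$ of $G\times G$ preserves
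$\lambda_{G\times G}$ and changes the map $r$ of \eqref{eq:r} only by a sign. Hence
$\iota^*\sigma^c=\sigma^c$.

By (K3), $\iota(p_1,p_2,x)=(-p_2,-p_1,x)$. A connected $1$-loop graph with $k$
aerial vertices has $2k$ edges, of which $k$ join aerial vertices. The other $k$
end on the ground, so its symbol is homogeneous of degree $k$ in $(p_1,p_2)$.
Changing the sign of both momenta therefore multiplies the $\e^k$-coefficient of
$K_1$ by $(-1)^k$. By (K2), so does exchanging them. Hence $\iota^*K_1=K_1$ and
$\iota^*\sigma^K=\sigma^K$.
\end{proof}

\end{document}
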